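\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}
\newcommand{\Ot}{\tilde O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\dist}{dist}

\title{Deterministic Combinatorial Detection of\\
Induced 4-Cycles in $\Ot(n^{7/3})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a deterministic, combinatorial algorithm that decides in
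$\Ot(n^{7/3})$ time whether an $n$-node graph contains an induced 4-cycle. The
best previous bound, for deterministic algorithms and for combinatorial ones,
was $\Ot(n^{17/6})$ [Abboud, Akmal, Fischer, 2025].

We start, as they do, by partitioning the graph into cliques. We then encode
the common neighborhoods of non-adjacent pairs as paths in a small family of
trees. The main new ingredient is a bootstrapping procedure: once a small,
carefully chosen set of cliques is known to avoid the cycles we seek, the two
diagonals of each such cycle must have nearly the same common neighborhood,
and it suffices to search where these neighborhoods differ.
\end{abstract}

\section{Introduction}

An induced 4-cycle consists of two non-adjacent vertices and two of their
common neighbors that are again non-adjacent. This pattern has a special place
in the study of induced subgraph detection. Up to complementation, every other
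pattern is known either to be detectable in $O(n^2)$ time on $n$-node graphs
or to be at least as hard as the triangle; see the account
in~\cite[Section~1]{AAF}.

Vassilevska Williams, Wang, Williams, and Yu~\cite{VWWY} detect induced
4-cycles with a randomized algorithm in $\Ot(n^\omega)$ time, where $\omega$
is the matrix multiplication exponent. Their method takes cubic time if it is
required to be \emph{combinatorial}, that is, to avoid fast matrix
multiplication. Abboud, Akmal, and Fischer~\cite{AAF} broke this barrier with
a deterministic, combinatorial $\Ot(n^{17/6})$-time algorithm. Under the
Boolean Matrix Multiplication hypothesis, induced 4-cycles are therefore
easier than triangles for combinatorial algorithms. Their work leaves open how
much easier:
\begin{center}
\emph{How close to quadratic time can induced 4-cycle detection be brought?}
\end{center}

\paragraph{Our Results.}
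We close three fifths of the gap between the exponents $17/6$ and $2$.

\begin{theorem}\label{thm:main}
Whether an $n$-node graph contains an induced 4-cycle can be decided by a
deterministic, combinatorial algorithm in $\Ot(n^{7/3})\le O(n^{2.34})$ time.
\end{theorem}

To our knowledge, this is the fastest deterministic algorithm for the problem,
even if fast matrix multiplication is allowed. It is also the fastest
combinatorial one, even if randomization is allowed. We do not reach quadratic
time. Moreover, given the recent bound $\omega\le 9/4$~\cite{OpenAI,DLSW}, the
algorithm of~\cite{VWWY}, which is both randomized and algebraic, remains
asymptotically faster than ours.

\subsection{Related Work}

The closest work is~\cite{AAF}. We take from it the idea of organizing the
graph into levels of cliques, the comparability of neighborhoods inside a
clique, and the idea of certifying a 4-cycle by comparing neighborhood sizes.
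Its decomposition builds on a theorem of Gy\'arf\'as, Hubenko, and
Solymosi~\cite{GHS}. Our degree reduction uses the same exchange argument,
combined with the clique cover behind Wagon's bound~\cite{Wagon}. We also use
persistent trees~\cite{DSST}, smaller-half refinement~\cite{PT}, greedy
hitting sets~\cite{Chvatal}, bit-fixing paths~\cite{VB}, and a construction in
the spirit of $\varepsilon$-nets~\cite{HW}. We prove everything that we need.

Dalirrooyfard and Vassilevska Williams~\cite{DV} gave a conditional
$n^{2-o(1)}$ lower bound for graphs with $O(n^{3/2})$ edges. More recent work
gives witness-sensitive algorithms for induced diamonds and for a special case
of induced 4-cycles~\cite{CEVW}, algorithms for larger induced patterns in
sparse graphs~\cite{AK}, and bounds for triangle detection in pattern-free
graphs~\cite{ASW,AASW}. These results do not improve the worst-case bound
of~\cite{AAF}.

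\section{Technical Overview}

For a non-adjacent pair $e$, let $Q(e)$ be its set of common neighbors. The
task is to check that every $Q(e)$ is a clique. We proceed in three steps:
\begin{enumerate}
\item Partition the graph into cliques, called \emph{clusters}, and encode the
  sets $Q(e)$ compactly.
\item Describe an implicit list of $\Ot(n^{8/3})$ cheap tests that catches
  every induced 4-cycle.
\item Evaluate a small part of the list, use the outcome to replace it by a
  shorter list, and repeat.
\end{enumerate}

\subsection{Encoding Common Neighborhoods}

Let $\Delta_j\approx 2^jn^{1/3}$. Our partition has $O(n/\Delta_j)$ clusters
at level $j\ge1$, and the levels up to $j$ induce a graph of maximum degree
$O(\sqrt{n\Delta_j})$. So for every cluster we can afford one pass over all
edges at or below its level. Level $0$ consists of single vertices and has
degree $O(n^{2/3})$, so there we can afford to list all 2-paths.

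\paragraph{Structural Insight 1: Common Neighborhoods Are Paths.}
Fix a cluster $Y$ and a vertex $x$ outside it. If two neighbors of $x$ have a
common neighbor in $Y\setminus N(x)$, then they are adjacent, and so their
neighborhoods in $Y$ are nested. The neighbors of $x$ therefore form a tree
with leaf set $Y\setminus N(x)$, in which the common neighbors of $x$ and $y$
outside $Y$ are the ancestors of $y$. We build this tree in time nearly linear
in its size and the degree of $x$.

\paragraph{Structural Insight 2: One Vertex Decides a Cluster Pair.}
A \emph{test} asks whether $Q(e)$ contains a non-adjacent pair between two
given clusters. We show that it suffices to inspect one suitably chosen
vertex, so a test takes polylogarithmic time. The vertices of a cluster lie on
a single path of each tree. Hence one leaf per tree and cluster is enough,
which leads to the list of $\Ot(n^{8/3})$ tests.

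\subsection{Shrinking the List of Tests}

\paragraph{Structural Insight 3: Diagonals Look Alike.}
Let $e$ and $f$ be the diagonals of an induced 4-cycle. A vertex that lies in
exactly one of $Q(e)$ and $Q(f)$ is itself on an induced 4-cycle. So if a set
$\cI$ of clusters avoids all induced 4-cycles, then $Q(e)$ and $Q(f)$ agree on
$\cI$.

Think of $\cI$ as a random $1/\kappa$ fraction of the clusters. To check that
it avoids all cycles, we evaluate only the tests that involve it, about a
$1/\kappa$ fraction of the list. Common neighborhoods that agree on $\cI$
differ in only $\Ot(\kappa)$ clusters, and from this we derive a new list of
$\Ot(n^2\kappa^2)$ tests. We start with $\kappa\approx n^{1/3}$ and halve it
repeatedly, and every round costs $\Ot(n^{7/3})$.

Two complications remain. First, $\cI$ must be chosen deterministically.
Second, our trees describe $Q(e)$ only up to the level of the higher endpoint
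of $e$. This restriction is natural, since for an independent set attached to
a large clique, the missing information is an arbitrary Boolean matrix
product. We handle it by running the procedure once per level.

\section{Preliminaries}

The input is a graph $G=(V,E)$, given by its adjacency matrix, and $n=|V|$
exceeds a suitable constant. The notation $\Ot$ hides factors polylogarithmic
in $n$. A \emph{$C_4$} always means an induced 4-cycle. A subroutine that
\emph{reports a $C_4$} halts the whole algorithm with the answer yes, and it
does so only when this answer is correct. Two sets are \emph{comparable} if
one contains the other.

\subsubsection*{Graph Notation}

A \emph{non-edge} is a pair $e=\{x,y\}$ of distinct non-adjacent vertices, and
$Q(e)=N(x)\cap N(y)$. The \emph{diagonals} of a $C_4$ are its two non-edges.
Non-edges $e$ and $f$ are the diagonals of a $C_4$ exactly when
$f\subseteq Q(e)$. The \emph{trace} of a vertex $v$ on a clique $Z$ is
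$Z_v=Z\cap N(v)$. The following facts, which also underlie~\cite{AAF}, are
immediate from the definitions.

\begin{observation}\label{obs:basic}
(a) If some $Q(e)$ is not a clique, then $G$ has a $C_4$.
(b) Let $Z$ be a clique. Two vertices $u,v$ form a $C_4$ with two vertices of
$Z$ if and only if $u,v$ are adjacent, lie outside $Z$, and have incomparable
traces on $Z$.
\end{observation}

\subsubsection*{Data Structures}

Fix a binary tree of depth $O(\log n)$ whose leaves form a ground set. A
\emph{block} is the set of leaves below a node.

\begin{proposition}[Set Handles]\label{prop:handles}
After near-linear initialization, subsets of the ground set can be represented
by \emph{handles}, with equal handles exactly for equal sets. Handles stay
valid once created, and they support the following deterministic operations.
\begin{enumerate}
\item[(i)] Obtain $|S|$, a handle for $S\cup\{v\}$, or a handle for $S\cap B$
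  for a block $B$, in $\Ot(1)$ time.
\item[(ii)] If $|S|>|S'|$, find an element of $S\setminus S'$ in $\Ot(1)$
  time.
\item[(iii)] For a fixed partition of the ground set into blocks, list the
  parts on which $S$ and $S'$ differ, in $\Ot(1)$ time per part listed. In
  particular, list $S\triangle S'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Represent $S$ at a node by a record that holds the number of elements of $S$
below the node and pointers to the records at its children. Keep all records
in a balanced search tree, and create a record only if no identical one exists
for that node. By induction, two sets share their record at a node exactly
when they agree on its block. The handle is the record at the root. For (i),
rewrite one path from the root. For (ii), keep moving to a child where $S$ has
more elements than $S'$. For (iii), explore only nodes with different records.
\end{proof}

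\begin{proposition}[Weighted Hitting Sets]\label{prop:hit}
Let a universe of at most $n$ elements have nonnegative weights of total
$\Lambda$. Given $M\le n^{O(1)}$ subsets of size $\kappa$, we can find a set
of weight $\Ot(\Lambda/\kappa)$ meeting all of them in $\Ot(M\kappa+n)$ time.
\end{proposition}
\begin{proof}
Using a priority queue, repeatedly take the element of least weight per newly
hit set. When $m$ sets remain, they have $m\kappa$ incidences, so this ratio
is at most $\Lambda/(m\kappa)$. The total weight is thus at most
$(\Lambda/\kappa)\sum_{m\le M}1/m$.
\end{proof}

\section{Detection on Clusters}\label{sec:clusters}

\subsection{Trace Trees}

\begin{definition}[Trace Tree]
Let $Y\subseteq U\subseteq V$, where $Y$ is a clique, and let
$x\in U\setminus Y$. A \emph{trace tree} $T(x,Y)$ for $U$ is a tree with a
dummy root such that:
\begin{itemize}
\item its inner nodes are the vertices $w\in (N(x)\cap U)\setminus Y$ with
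  $Y_w\not\subseteq Y_x$;
\item its leaves are the vertices of $Y\setminus Y_x$; and
\item an inner node $w$ is an ancestor of a leaf $y$ if and only if $w$ is
  adjacent to $y$.
\end{itemize}
\end{definition}

We never count the root as an ancestor. The ancestors of a leaf $y$ are then
exactly $(Q(\{x,y\})\cap U)\setminus Y$, and every inner node has a leaf below
it.

\begin{lemma}[Building Trace Trees]\label{lem:trees}
Given a clique $Y\subseteq U$ and adjacency lists for the $m$ edges of $G[U]$,
in $\Ot(m+n|Y|)$ time we can either report a $C_4$, or
\begin{itemize}
\item verify that adjacent vertices of $U\setminus Y$ have comparable traces
  on $Y$, and
\item build $T(x,Y)$ for all $x\in U\setminus Y$.
\end{itemize}
If $|Y|=1$ and $G[U]$ has maximum degree at most $D$, then $O(D^2+n)$ time
suffices.
\end{lemma}
\begin{proof}
If $Y=\{y\}$, all traces are comparable and every tree is a path. We obtain
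the trees by listing the 2-paths that start at $y$.

In general, compute handles for all traces on the ground set $Y$, in
$\Ot(n|Y|)$ time. For every edge of $G[U\setminus Y]$ whose endpoints have
traces of equal size, check that the traces are equal. By
Observation~\ref{obs:basic}(b), a failure lets us report a $C_4$.

Now fix $x$. Call $w\in (N(x)\cap U)\setminus Y$ \emph{upper} if
$|Y_w|>|Y_x|$, and put $A_w=Y_w\setminus Y_x$ and $a_w=|Y_w|-|Y_x|$. Give the
root the trace $Y$ and use the same notation for it. Suppose that $G$ has no
$C_4$. Then $Y_x\subseteq Y_w$ for all upper $w$, so $a_w=|A_w|$. Moreover, if
$y\in A_w\cap A_{w'}$ for distinct upper $w,w'$, then both lie in
$Q(\{x,y\})$. They are therefore adjacent, and $A_w,A_{w'}$ are comparable.

\paragraph{Construction.}
We insert the upper vertices in order of non-increasing $a_w$. The
\emph{label} of $y\in Y\setminus Y_x$ is the last inserted node $p$ with
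$y\in A_p$, and is initially the root. Elements with equal labels point to a
shared cell. To insert $w$, find some $y\in A_w$ and let $p$ be its label. If
$G$ has no $C_4$, every earlier set that meets $A_w$ contains it, so
\begin{equation}\label{eq:insert}
Y_x\subseteq Y_w\quad\text{and all elements of $A_w$ have label $p$.}
\end{equation}
We verify~\eqref{eq:insert}, make $w$ a child of $p$, and relabel $A_w$, in
one of two ways.
\begin{itemize}
\item \emph{If $a_w\le a_p/2$:} List $Y_w\triangle Y_x$. Check that every
  listed element lies in $Y_w$ and has label $p$, and relabel it.
\item \emph{If $a_w>a_p/2$:} Check that $p$ has no child yet, so that all of
  $A_p$ has label $p$. List $Y_p\triangle Y_w$ and check that every listed
  element lies in $A_p$. This shows $Y_x\subseteq Y_w\subseteq Y_p$. Hand the
  cell of $p$ over to $w$, and move the listed elements to a new cell for $p$.
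\end{itemize}
If $G$ has no $C_4$, all checks pass. This is clear except for the check that
$p$ has no child. A child $p'$ would satisfy $a_{p'}\ge a_w>a_p/2$, so
$A_{p'}$ would meet $A_w$ and hence contain $y$, contradicting that $y$ has
label $p$. So we report a $C_4$ as soon as a check fails.

At the end, attach every $y\in Y\setminus Y_x$ as a leaf below its label. The
successive labels of $y$ form a path from the root, and they are exactly the
nodes $p$ with $y\in A_p$. Once this is done for all $x$, comparability has
been verified along every edge. Hence the upper vertices are precisely the
required inner nodes.

\paragraph{Running Time.}
If $y$ is listed in the first case, the value $a_p$ of its label drops by at
least half. If $y$ is listed in the second case, it keeps a label that now has
a child, so its next listing is in the first case. Thus each $y$ is listed
$O(\log n)$ times, and $x$ costs $\Ot(|N(x)\cap U|+|Y|)$ time.
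\end{proof}

We will use one consequence of the verified comparability. \emph{If several
inner nodes of $T(x,Y)$ form a clique, then some leaf lies below all of them.}
Indeed, take any leaf below the node with the smallest trace.

\subsection{Cycles with Two Vertices in One Cluster}

\begin{definition}[Layered Partition]
A \emph{layered partition} divides $V$ into cliques, called \emph{clusters},
and gives each cluster a nonnegative integer \emph{level}. Clusters of level
$0$ are single vertices. A vertex has the level of its cluster, and the level
$\lev(e)$ of a non-edge is the larger level of its two endpoints. We write
$V_{\le j}$ for the set of vertices of level at most $j$, and
$G_j=G[V_{\le j}]$. For a cluster $Y$ of level $j$, the trees $T(x,Y)$ are
taken for $U=V_{\le j}$.
\end{definition}

For the rest of this section, fix a layered partition for which
Lemma~\ref{lem:trees} has built the trees of every cluster, and let $\tau$ be
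their total size. We tabulate $|Z_v|$ for all clusters $Z$ and vertices $v$ in
$O(n^2)$ time.

\begin{lemma}[Two Vertices in One Cluster]\label{lem:two}
We can decide whether some $C_4$ has two vertices in a common cluster,
spending $\Ot(|E(G_j)|+n)$ time for each cluster of each level $j\ge1$.
\end{lemma}
\begin{proof}
Consider a $C_4$ with cyclic order $(z,z',y,x)$, where $z,z'$ lie in a cluster
$Z$. By symmetry, assume that the level $j$ of $y$ is at least that of $x$,
and let $Y$ be the cluster of $y$. The level of $Z$ is below $j$, since
otherwise the comparability check for $Z$ would have failed on the edge $xy$.
Similarly $x\notin Y$, since otherwise the check for $Y$ would have failed on
$zz'$.

So do the following for each cluster $Y$ of level $j\ge1$. Sort every cluster
of lower level by non-increasing size of the trace on $Y$. For each
$x\in V_{\le j}\setminus Y$ and each such cluster $Z\not\ni x$ with
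$\emptyset\ne Z_x\ne Z$, let $z^*$ be the first vertex of $Z\setminus Z_x$ in
this order. A scan finds it in $O(|Z_x|)$ time. For every $z\in Z_x$, check
whether $x$ and $z^*$ are inner nodes of $T(z,Y)$, one an ancestor of the
other. With preorder numbers, each check takes $\Ot(1)$ time.

If a check succeeds, any leaf $y'$ below both nodes gives the $C_4$
$(z,z^*,y',x)$. Conversely, for the cycle above, comparability gives
$Y_{z^*}\supseteq Y_{z'}\ni y$. Then $x$ and $z^*$ are both ancestors of $y$
in $T(z,Y)$, and the check succeeds.
\end{proof}

\subsection{Testing Pairs of Pieces}

From now on, handles refer to the ground set $V$, with a tree in which every
cluster is a block.

\begin{lemma}[Handles for Common Neighborhoods]\label{lem:names}
For any $S\subseteq V$, in $\Ot(\tau+n^2)$ time we can compute handles of
$Q(e)\cap V_{\le\lev(e)}\cap S$ for all non-edges $e$.
\end{lemma}
\begin{proof}
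Write $e=\{x,y\}$, where $y$ has level $\lev(e)$ and lies in the cluster $Y$.
Then $Q(e)\cap V_{\le\lev(e)}$ consists of $Y_x$ and the ancestors of $y$ in
$T(x,Y)$. Put a handle of $Y_x\cap S$ at the root of each tree, at a cost of
$|Y|$ insertions. Then traverse the tree downwards, inserting each inner node
that belongs to $S$.
\end{proof}

\begin{definition}[Pieces and Tests]
The \emph{piece} of a non-edge $e$ in a cluster $Z$ is $e[Z]=Q(e)\cap Z$. A
\emph{test} is a triple $(e,Z,Z')$, where $Z$ and $Z'$ are clusters of level
at most $\lev(e)$. It is \emph{positive} if there is a non-edge between $e[Z]$
and $e[Z']$. It \emph{involves} $Z$, $Z'$, and the clusters of the two
endpoints of $e$.
\end{definition}

A positive test certifies a $C_4$.

\begin{lemma}[Evaluating Tests]\label{lem:test}
Suppose that no $C_4$ has two vertices in a common cluster. After
$\Ot(\tau+n^2)$ preprocessing time, any test can be evaluated in $\Ot(1)$
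time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:names} with $S=V$. For every ordered pair $(Z,Z')$ of
distinct clusters, sort the vertices $z\in Z$ by non-increasing $|Z'_z|$, and
store handles for all prefixes of this order. This takes $\Ot(n^2)$ time.

Consider a test $(e,Z,Z')$ with $e=\{x,y\}$. It is negative if $Z=Z'$ or if
one of the pieces is empty. Otherwise let $a=|e[Z]|$, let $P$ be the prefix of
length $a-1$ in the order for $(Z,Z')$, and find a vertex
$z\in e[Z]\setminus P$ by Proposition~\ref{prop:handles}(ii). We claim that
the test is positive if and only if
\[
|Z'_z|<|e[Z']|.
\]
If the inequality holds, then $z$ has a non-neighbor in $e[Z']$, as required.

Conversely, let $u\in e[Z]$ and $w\in e[Z']$ be non-adjacent. The $C_4$ on
$x,y,u,w$ lies in four different clusters. If $v\in Q(e)$ and a cluster $W$
contains none of $v,x,y$, then $W_v$ is comparable with both $W_x$ and $W_y$
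by Observation~\ref{obs:basic}(b). Hence $W_v$ is comparable with
$W_x\cap W_y=e[W]$. For $v=w$ and $W=Z$ this gives $Z_w\subsetneq e[Z]$,
because $u\notin Z_w$. So $|Z_w|<a$.

Suppose that $|Z'_z|\ge|e[Z']|$. Taking $v=z$ and $W=Z'$ gives
$Z'_z\supseteq e[Z']\ni w$. The trace on $Z'$ of any vertex in $P$ is
comparable with $Z'_z$ and at least as large, so it contains $w$ too. Then
$Z_w\supseteq P\cup\{z\}$ has at least $a$ elements, a contradiction.
\end{proof}

\section{Cluster Decomposition}

Let $\Delta_j=2^j\lceil n^{1/3}\rceil$. Let $J$ be the least index with
$\Delta_J\ge n$, and $h$ the least index with $\Delta_h\ge n^{2/3}$. Note that
$1\le h\le J=O(\log n)$.

\subsection{Reducing the Maximum Degree}

\begin{lemma}[Degree Reduction]\label{lem:degree}
Let $U\subseteq V$, and let $\Delta$ be an integer with
$n^{1/3}\le\Delta\le n$. In $O(n^{7/3})$ time we can either report a $C_4$, or
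find $O(n/\Delta)$ disjoint cliques in $U$ whose removal from $G[U]$ leaves
maximum degree at most $D=3\sqrt{n\Delta}$.
\end{lemma}
\begin{proof}
Let $r=\lceil\sqrt{n/\Delta}\,\rceil$, so $r^2\le4n/\Delta$. We work in
rounds, removing cliques from $U$ and maintaining all degrees in $G[U]$. In a
round, let $H$ be the set of vertices of degree more than $D$. We grow an
independent set $I\subseteq H$, starting from $I=\emptyset$.

While $|I|<r$, add to $I$ a vertex of $H\setminus I$ with no neighbor in $I$,
if there is one. If there is none, let $P(u)$ be the set of vertices in
$H\setminus I$ whose only neighbor in $I$ is $u$. For every $u\in I$, examine
all pairs among $\min(\Delta,|P(u)|)$ vertices of $P(u)$.
\begin{itemize}
\item If we see a non-edge $\{v,v'\}\subseteq P(u)$, replace $u$ by $v$ and
  $v'$. This enlarges $I$.
\item Otherwise, if some $|P(u)|\ge\Delta$, we have seen a clique of size
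  $\Delta$. Remove it and start a new round.
\item Otherwise every $P(u)$ is a clique. Now $H$ is covered by the at most
  $r^2$ sets $\{u\}\cup P(u)$ and $Q(\{u,u'\})\cap H$ for distinct
  $u,u'\in I$. Make these sets disjoint and check in $O(n^2)$ time that they
  are cliques, reporting a $C_4$ if not. Remove them all and stop. The
  remaining degrees are at most $D$.
\end{itemize}
If $|I|$ reaches $r$, then two vertices of $I$ have at least $\Delta$ common
neighbors in $U$. Otherwise, by inclusion--exclusion, the neighborhoods of $I$
would cover more than $rD-r^2\Delta/2\ge n$ vertices. Find such a pair and
take $\Delta$ of its common neighbors in $U$. If they form a clique, remove it
and start a new round. If not, report a $C_4$.

There are at most $n/\Delta+1$ rounds, and we remove at most $n/\Delta+r^2$
cliques. A round has $O(r)$ steps of cost $O(nr+r\Delta^2)$, and searching for
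the pair costs $O(r^2n)$. The total time is $O(n^3/\Delta^2+n^2)=O(n^{7/3})$.
\end{proof}

\subsection{Constructing the Levels}

\begin{theorem}[Layered Decomposition]\label{thm:decomp}
In $\Ot(n^{7/3})$ time we can either report a $C_4$, or compute a layered
partition with levels $0,\dots,J$ that has the following properties.
\begin{description}
\item[(P1) Few Clusters.] Each level $j\ge1$ has $O(n/\Delta_j)$ clusters.
\item[(P2) Bounded Degrees.] Each $G_j$ has maximum degree at most
  $3\sqrt{n\Delta_j}$.
\item[(P3) Short Paths.] Let $e=\{x,y\}$ be a non-edge, where $y$ lies in a
  cluster $Y$ of level $\lev(e)$. Then
  $|(Q(e)\cap V_{\le i})\setminus Y|\le\Delta_i$ for all $i\le\lev(e)$.
\item[(P4) Sparse Bottom Level.]
  $\sum_{w\in V_{\le0}}|N(w)\cap V_{\le h-1}|=O(n^{5/3})$.
\end{description}
\end{theorem}

Under (P1) and (P2), running Lemmas~\ref{lem:trees} and~\ref{lem:two} for all
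clusters costs, up to polylogarithmic factors,
\begin{equation}\label{eq:cost}
n\cdot n\Delta_0+\sum_{j=1}^J\frac{n}{\Delta_j}\cdot n\sqrt{n\Delta_j}
+\sum_Y n|Y|=O(n^{7/3}).
\end{equation}

\begin{proof}
We establish the properties in three steps.

\paragraph{Step 1: Properties (P1) and (P2).}
Set $V_{\le J}=V$, for which (P2) is trivial. For $j=J-1,\dots,0$, apply
Lemma~\ref{lem:degree} with $U=V_{\le j+1}$ and $\Delta=\Delta_j$. The removed
cliques become the clusters of level $j+1$, and the rest is $V_{\le j}$. The
vertices left at the end become the clusters of level $0$. Store adjacency
lists for each $G_j$.

From now on we change the partition only by \emph{promotions}. A promotion
takes a clique of $\Delta_i$ vertices in $V_{\le i}$, for some $i<J$, removes
them from their clusters, and makes them a new cluster of level $i+1$. Empty
clusters are discarded. The sets $V_{\le j}$ only shrink, so (P2) persists,
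and we can filter the stored lists whenever we need them. A vertex leaves
$V_{\le i}$ only once, so at most $n/\Delta_i$ promotions go to level $i+1$.
Thus (P1) persists, even if we count all clusters ever created.

\paragraph{Step 2: Property (P3).}
We \emph{process} every cluster once, including the clusters created along the
way. To process a cluster $Y$ of level $j$, build its trees for the current
set $V_{\le j}$ by Lemma~\ref{lem:trees}. Then do the following for each tree
and each $i\le j$. While some leaf has more than $\Delta_i$ ancestors that are
currently in $V_{\le i}$, take $\Delta_i$ of them. If they form a clique,
promote it. If not, report a $C_4$ by Observation~\ref{obs:basic}(a). This
never happens for $i=J$, because $\Delta_J\ge n$.

After this, (P3) holds for all non-edges whose endpoint $y$ lies in $Y$. It
continues to hold, since the sets $V_{\le i}$ only shrink and a vertex that
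leaves $Y$ also leaves $V_{\le j}$.

A vertex lies in at most one processed cluster per level, so
by~\eqref{eq:cost} the trees are built in $\Ot(n^{7/3})$ time. One traversal
of a tree counts the ancestors of all its leaves. A promotion to level $i+1$
costs $O(n+\Delta_i^2)$ time for the clique check and a new traversal, which
sums to $O(n^2)$.

\paragraph{Step 3: Property (P4).}
Let $R$ be the current set $V_{\le0}$. By (P3), $|Q(e)\cap R|\le\Delta_0$ for
every non-edge $e$. For each $w\in R$ in turn, scan the neighbors of $w$ that
are currently in $V_{\le h-1}$. Maintain a clique $K$ and a set $M_w$ of
disjoint non-edges, both initially empty. If the next vertex $v$ is adjacent
to all of $K$, add it to $K$. Otherwise remove a non-neighbor of $v$ from $K$,
and add the pair to $M_w$. Whenever $|K|$ reaches $\Delta_{h-1}$, promote $K$
and reset it to $\emptyset$. After the scan, $w$ has at most
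$2|M_w|+\Delta_{h-1}$ neighbors in $V_{\le h-1}$.

If $G$ has no $C_4$, any two pairs in $M_w$ are joined by a further non-edge,
so $N(w)$ contains at least $|M_w|^2/2$ non-edges. Each of the at most $n^2/2$
non-edges lies in $N(w)$ for at most $\Delta_0$ vertices $w\in R$. Hence
$\sum_w|M_w|^2\le n^2\Delta_0$, and by Cauchy--Schwarz
\[
\sum_{w\in R}|M_w|\le n^{3/2}\Delta_0^{1/2}=O(n^{5/3}).
\]
We report a $C_4$ as soon as the running total exceeds
$n^{3/2}\Delta_0^{1/2}$. If it never does, (P4) holds, because
$\Delta_{h-1}<n^{2/3}$. Every scanned vertex ends up in $M_w$, in the final
$K$, or in a promotion. So there are $O(n^{5/3})$ scanning steps, each taking
$O(n^{2/3})$ time.

Finally, process the new clusters as in Step 2. This restores (P3) and
preserves (P4).
\end{proof}

\section{Induced 4-Cycle Detection}

Throughout this section we assume that the following \emph{preprocessing} has
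finished without reporting a $C_4$. Compute the partition of
Theorem~\ref{thm:decomp} and build all its trees. Use Lemma~\ref{lem:two} to
verify that every $C_4$ lies in four different clusters. Prepare
Lemma~\ref{lem:test}. By~\eqref{eq:cost}, this takes $\Ot(n^{7/3})$ time, and
$\tau=\Ot(n^{7/3})$.

\begin{definition}[Test Lists]
A list $\cL$ of tests is \emph{complete} for a family of $C_4$s if, for each
cycle in the family, $\cL$ has a positive test that involves the four clusters
of the cycle. The \emph{load} of a cluster is the number of times it is
involved in tests of $\cL$, with multiplicity, so the loads sum to $4|\cL|$.
The list is \emph{accessible} if we can
\begin{itemize}
\item compute all loads in $\Ot(n^{7/3})$ time, and
\item given a set $\cI$ of clusters, enumerate the tests involving a cluster
  of $\cI$ in $\Ot(n^{7/3})$ time plus $\Ot(1)$ time per test.
\end{itemize}
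\end{definition}

\subsection{The Initial List}

\begin{lemma}[Initial List]\label{lem:initial}
There is an accessible list of $\Ot(n^{8/3})$ tests that is complete for all
$C_4$s.
\end{lemma}
\begin{proof}
A \emph{row} is a triple $(x,Y,W)$ such that the cluster $W$ contains an inner
node of $T(x,Y)$. For each row, fix a leaf $y_W$ below all inner nodes that
belong to $W$. Include the test $(\{x,y_W\},W,Z)$ for every cluster $Z$ that
contains an ancestor of $y_W$.

\paragraph{Completeness.}
Take a $C_4$ with diagonals $\{x,y\}$ and $\{w,z\}$, where $y$ has the highest
level. Let $Y,W,Z$ be the clusters of $y,w,z$. Both $w$ and $z$ are ancestors
of $y$ in $T(x,Y)$, so we may assume that $z$ is an ancestor of $w$. Then both
are ancestors of $y_W$. The test $(\{x,y_W\},W,Z)$ is therefore in the list,
is positive, and involves the four clusters of the cycle.

\paragraph{Size.}
Fix the level $j$ of $Y$. By (P3), a row has at most $\Delta_j$ tests. It also
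has $O(\sqrt n)$ tests. To see this, let $i$ be the largest index with
$\Delta_i\le\sqrt n$, and assume $j>i$. A leaf has at most $\Delta_i$
ancestors in $V_{\le i}$ by (P3), and there are $O(\sqrt n)$ clusters of level
above $i$ by (P1). We now distinguish four cases.
\begin{enumerate}
\item \emph{If $j=0$:} Rows correspond to 2-paths in $G_0$. There are
  $O(n^2\Delta_0)$ of these, giving $O(n^2\Delta_0^2)=O(n^{8/3})$ tests.
\item \emph{If $j\ge1$ and $W$ has level at least $1$:} There are $O(n^{2/3})$
  choices of $W$, giving
  $O((n/\Delta_j)\cdot n\cdot n^{2/3}\cdot\Delta_j)=O(n^{8/3})$ tests.
\item \emph{If $1\le j<h$ and $W=\{w\}$ has level $0$:} By (P4) there are
  $O(n^{5/3})$ choices of the edge $xw$, giving
  $O((n/\Delta_j)\cdot n^{5/3}\cdot\Delta_j)=O(n^{8/3})$ tests.
\item \emph{If $j\ge h$ and $W=\{w\}$ has level $0$:} By (P2) there are
  $O(n\sqrt{n\Delta_j})$ choices of $xw$, giving
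  $O((n/\Delta_j)\cdot n\sqrt{n\Delta_j}\cdot\sqrt n)=O(n^3/\sqrt{\Delta_j})
  =O(n^{8/3})$ tests.
\end{enumerate}

\paragraph{Accessibility.}
There are at most $\tau$ rows. In each tree, the inner nodes of a cluster lie
on one path, and we mark the topmost of them. The tests of a row correspond to
the marked ancestors of its leaf. So all loads follow from two counts, each
obtained by one traversal: the number of marked ancestors of every leaf, and
the number of rows whose leaf lies below each marked node.

To enumerate, traverse each tree with one stack of all marked ancestors and a
second stack of those whose cluster is in $\cI$. At the leaf of a row
$(x,Y,W)$, read the first stack if $\cI$ contains $Y$, $W$, or the cluster of
$x$. Otherwise read the second.
\end{proof}

\subsection{Grouping the Non-Edges}\label{sec:group}

In this subsection and the next, fix a level $\ell$ and assume that
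\begin{equation}\label{eq:phase}
\text{no $C_4$ has a diagonal of level less than $\ell$.}
\end{equation}
A \emph{target} is a $C_4$ with a diagonal inside $V_{\le\ell}$. Let $\cZ$ be
the set of clusters of level at most $\ell$, and let $\cF$ be the set of
non-edges of level at least $\ell$. By~\eqref{eq:phase}, both diagonals of
every $C_4$ belong to $\cF$. For $e,f\in\cF$, define
\[
\diff(e,f)=\{Z\in\cZ: e[Z]\ne f[Z]\},\qquad \dist(e,f)=|\diff(e,f)|.
\]
This is a Hamming distance, so it obeys the triangle inequality. After
applying Lemma~\ref{lem:names} with $S=V_{\le\ell}$, we can list the elements
of any $\diff(e,f)$ in $\Ot(1)$ time each.

A set $\cI\subseteq\cZ$ divides $\cF$ into \emph{$\cI$-classes}: two non-edges
share a class if they have equal pieces in every cluster of $\cI$.
Lemma~\ref{lem:names} with $S=\bigcup\cI$ computes these classes in
$\Ot(n^{7/3})$ time. Call $\cI$ \emph{clean} if no target has a vertex in
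$\bigcup\cI$.

\begin{lemma}[Diagonals Share a Class]\label{lem:closure}
If $\cI\subseteq\cZ$ is clean, then the two diagonals of any target lie in the
same $\cI$-class.
\end{lemma}
\begin{proof}
Let the diagonals be $e$ and $f$, with $f\subseteq V_{\le\ell}$, and let
$v\in\bigcup\cI$. Then $v\in V_{\le\ell}$, and $v\notin e\cup f$ because $\cI$
is clean. If $v\in Q(e)\setminus Q(f)$, then $v$ is non-adjacent to some
$z\in f$, and $e$ and $\{v,z\}$ are the diagonals of a target. If
$v\in Q(f)\setminus Q(e)$, then $v$ is non-adjacent to some $x\in e$, and $f$
and $\{v,x\}$ are the diagonals of a target. Both cases contradict cleanness.
\end{proof}

The next lemma is our deterministic substitute for random sampling.

\begin{lemma}[Classes of Small Diameter]\label{lem:net}
Let $\kappa$ be an integer with $1\le\kappa\le2n^{1/3}$, and let $\cZ$ carry
nonnegative weights of total $\Lambda$. In $\Ot(n^{7/3})$ time we can find
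$\cI\subseteq\cZ$ of weight $\Ot(\Lambda/\kappa)$ such that every $\cI$-class
has diameter $O(\kappa\log n)$.
\end{lemma}
\begin{proof}
Start with $\cI=\emptyset$ and work in rounds. A class is \emph{finished} if
it is a singleton, has been declared finished, or is contained in a finished
class. In each round, every unfinished class issues \emph{demands}, which are
sets of $\kappa$ clusters. We hit all demands using
Proposition~\ref{prop:hit}, add the hitting set to $\cI$, and recompute the
classes.

Consider an unfinished class $F$ of size $m\ge2$, and let
$t=\lfloor\log_2m\rfloor$. Identify $2^t$ of its members with the vertices of
the hypercube $\{0,1\}^t$. Call a hypercube edge \emph{long} if its ends are
at distance at least $\kappa$. We show that every subclass of $F$ created in
this round can be declared finished or has size at most $(1-\frac1{8t})m$.

\paragraph{Case 1: At least $2^t/4$ edges are long.}
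Some direction has at least $2^t/(4t)\ge m/(8t)$ long edges, and these are
pairwise disjoint. For each of them, demand $\kappa$ clusters on which its
ends differ. Every subclass then misses an end of each such edge.

\paragraph{Case 2: Fewer than $2^t/4$ edges are long.}
Join each ordered pair of hypercube vertices by the path that corrects the
differing bits from first to last. Every edge lies on exactly $2^t$ of these
$4^t$ paths. So for some start vertex $c$, at least $\frac34\cdot2^t\ge3m/8$
of its paths have no long edge.

We find such a $c$ in $O(t2^t)$ time, as follows. Let $g_s(u)$ count the paths
without long edges from $u$ to vertices that agree with $u$ in the first $s$
bits. Then $g_t(u)=1$. If $u'$ is $u$ with bit $s$ flipped, then
$g_{s-1}(u)=g_s(u)$ when $uu'$ is long, and $g_{s-1}(u)=g_s(u)+g_s(u')$
otherwise. Choose $c$ to maximize $g_0$.

The set $A=\{e\in F:\dist(e,c)\le t\kappa\}$ has at least $3m/8$ members. Call
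a cluster \emph{popular} if more than half of $A$ differs from $c$ on it. At
most $2t\kappa$ clusters are popular. Call $e\in F$ an \emph{outlier} if
$\dist(e,c)\ge(2t+1)\kappa$. For each outlier $e$, demand $\kappa$ unpopular
clusters of $\diff(e,c)$.

If a subclass contains an outlier, then all its members differ from $c$ on one
and the same unpopular cluster. It therefore misses at least
$|A|/2\ge m/(8t)$ members of $F$. A subclass without outliers has diameter at
most $(4t+2)\kappa$, and we declare it finished.

\medskip
Since $t\le2\log_2n$, all classes are finished after $O(\log^2n)$ rounds. A
round lists $\Ot(\kappa)$ differences per non-edge, so it takes
$\Ot(n^2\kappa+n^{7/3})=\Ot(n^{7/3})$ time. It adds weight
$\Ot(\Lambda/\kappa)$ to $\cI$.
\end{proof}

\subsection{A Shorter List}

\begin{lemma}[Shorter List]\label{lem:shorter}
Let $\cI\subseteq\cZ$ be clean, and suppose that all $\cI$-classes have
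diameter at most $d$, where $d=\Ot(n^{1/3})$. In $\Ot(n^{7/3})$ time we can
either report a $C_4$, or construct an accessible list of $O(n^2d^2)$ tests
that is complete for all targets.
\end{lemma}
\begin{proof}
We treat each class $F$ separately. Pick any $c\in F$, and let
$K=Q(c)\cap V_{\le\ell}$. Membership in $K$ can be checked in constant time.
If some $f\in F$ satisfies $f\subseteq K$, report a $C_4$. Otherwise $K$ is a
clique: a non-edge inside $K$ would form a target with $c$, and would then
belong to $F$ by Lemma~\ref{lem:closure}.

For $Z\in\cZ$, define
\[
\cC(Z)=\bigl\{Z'\in\cZ:\ \{z,z'\}\in F\text{ for some }z\in Z
\text{ and }z'\in Z'\cap K\bigr\}.
\]
One pass over $F$ computes all nonempty sets $\cC(Z)$. We include the test
$(e,Z,Z')$ for every $e\in F$, every $Z\in\diff(e,c)$, and every $Z'$ in
$\diff(e,c)$ or in $\cC(Z)$. A test may appear twice.

\paragraph{Completeness.}
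Let a target have diagonals $e$ and $f=\{z,z'\}\subseteq V_{\le\ell}$. By
Lemma~\ref{lem:closure}, they lie in a common class $F$. Let $Z,Z'$ be the
clusters of $z,z'$. Since $K$ is a clique, we may assume $z\notin K$. Then
$z\in e[Z]\setminus c[Z]$, so $Z\in\diff(e,c)$. If $z'\notin K$, then likewise
$Z'\in\diff(e,c)$. If $z'\in K$, then $f$ witnesses $Z'\in\cC(Z)$. In both
cases the list contains the positive test $(e,Z,Z')$, which involves the four
clusters of the target.

\paragraph{Size.}
It suffices to prove $|\cC(Z)|\le d$. Consider the members $\{z,z'\}\in F$
with $z\in Z$ and $z'\in K$. Every such $z$ lies outside the clique $K$. Their
traces on $K$ are pairwise comparable, since otherwise
Observation~\ref{obs:basic}(b) would give a $C_4$ with two vertices in $Z$.
Choose such a member $f^*$ whose endpoint $z^*\in Z$ has the smallest trace on
$K$. Then every $z'$ as above is non-adjacent to $z^*$, so it lies in
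$Q(c)\setminus Q(f^*)$. Hence $\cC(Z)\subseteq\diff(f^*,c)$, which has at most
$d$ elements.

\paragraph{Accessibility.}
Store all sets $\diff(e,c)$ and $\cC(Z)$ explicitly. Each of the $O(n^2d)$
pairs $(e,Z)$ points to two stored sets. The loads follow from the sizes of
these sets and the number of pointers to each. To enumerate the tests that
involve a given set $\cI'$, first intersect every stored set with $\cI'$. For
a pair $(e,Z)$, read the full sets if $\cI'$ contains $Z$ or the cluster of an
endpoint of $e$. Otherwise read the intersections. The overhead is
$\Ot(n^2d+n^2)=\Ot(n^{7/3})$.
\end{proof}

\subsection{Final Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the preprocessing. Then run the following \emph{phase} for
$\ell=0,1,\dots,J$, in the notation of Section~\ref{sec:group}.
\begin{enumerate}
\item Let $\cL$ be the list of Lemma~\ref{lem:initial}.
\item For $\kappa=2^s,2^{s-1},\dots,1$, where
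  $s=\lceil\frac13\log_2n\rceil$:
  \begin{enumerate}
  \item Compute $\cI$ by Lemma~\ref{lem:net}, using the loads in $\cL$ as
    weights.
  \item Evaluate all tests of $\cL$ that involve a cluster of $\cI$. Report a
    $C_4$ if one is positive.
  \item Replace $\cL$ by the list of Lemma~\ref{lem:shorter}, with
    $d=O(\kappa\log n)$.
  \end{enumerate}
\item Evaluate all tests of $\cL$. Report a $C_4$ if one is positive.
\end{enumerate}
If no phase reports a $C_4$, answer no.

\paragraph{Correctness.}
All reports are correct. Assumption~\eqref{eq:phase} is trivial for $\ell=0$.
Suppose that it holds for $\ell$ and that phase $\ell$ reports nothing. We
claim that $\cL$ is always complete for the targets. This is true after
step~1. If it is true before step~2(b), then a target meeting $\bigcup\cI$
would produce a positive test in that step. So $\cI$ is clean,
Lemma~\ref{lem:shorter} applies, and the new list is complete as well. Step~3
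therefore shows that there is no target, which is~\eqref{eq:phase} for
$\ell+1$. After phase $J$, no $C_4$ remains.

\paragraph{Running Time.}
The iteration with parameter $\kappa$ starts with $|\cL|=\Ot(n^{7/3}\kappa)$.
In the first iteration this holds because $\kappa\ge n^{1/3}$ and
$|\cL|=\Ot(n^{8/3})$. In later iterations it holds because
$|\cL|=O(n^2\kappa^2\log^2n)$ and $\kappa\le n^{1/3}$. The total load of $\cI$
is thus $\Ot(|\cL|/\kappa)=\Ot(n^{7/3})$, which bounds the number of tests in
step~2(b). Each test takes $\Ot(1)$ time by Lemma~\ref{lem:test}. Steps~2(a)
and~2(c) take $\Ot(n^{7/3})$ time, and step~3 evaluates $\Ot(n^2)$ tests.
There are $O(\log^2n)$ iterations over all phases, so the total time is
$\Ot(n^{7/3})$. No step uses randomness or matrix multiplication.
\end{proof}

A cycle can also be found within the same bound, by the self-reduction used
in~\cite[Section~3]{AAF}. Split the vertices into eight nearly equal parts,
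run the algorithm on each union of four parts, and recurse on one union that
contains a $C_4$. The costs decrease geometrically.

\section{Conclusion}

We have lowered the exponent of deterministic, combinatorial induced 4-cycle
detection from $17/6$ to $7/3$. Our analysis has two separate bottlenecks.
With a lowest scale of $\Delta$, the trace trees cost
$n^2\Delta+n^{5/2}/\sqrt\Delta$. The first round of testing then costs
$n^{8/3}/\kappa+n^2\kappa$. Both expressions are minimized at $n^{7/3}$, so a
faster algorithm along these lines has to improve both. The question
of~\cite{AAF}, whether quadratic time is possible, remains open. Two
intermediate goals seem natural.

\begin{problem}
Is there an $O(n^{9/4-\varepsilon})$-time algorithm for induced 4-cycle
detection that does not rely on a better bound for $\omega$?
\end{problem}

\begin{problem}
Can trace trees and the shrinking of test lists give a combinatorial
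$O(m^{3/2-\varepsilon})$-time algorithm for graphs with $m$ edges?
\end{problem}

\end{document}
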